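\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title[Duality between multicolour box-ball systems]{Duality between multicolour box-ball systems of arbitrary box and carrier capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Croydon and Sasada showed that the current through the origin yields a bijection between bi-infinite configurations of the box-ball systems BBS($J$,$K$) and BBS($K$,$J$), when the balls have one colour and the capacities are integer or infinite. We extend this duality to any number of colours, and to real capacities and masses. The bijection acts on configurations along which certain explicit vacancy functions, one for each capacity between $J$ and $K$, diverge. For one colour, this recovers the original theorem, identifies its domain whenever $K<\infty$, and determines exactly which currents it excludes when $K=\infty$. Two examples explain the hypotheses: with two or more colours, injectivity can fail if a single intermediate capacity is omitted, and with real masses, the linear rate of divergence that we assume cannot be lowered to $n/\log^2n$. Finally, we deduce that under an invariant measure the dynamics are isomorphic to the shift of the current.
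\end{abstract}

\maketitle

\section{Introduction}

The box-ball system with $\kappa$ colours of balls, box capacity $J$ and carrier capacity $K$, denoted BBS$_\kappa(J,K)$ below, goes back to \cite{TM} for $\kappa=1$, and is developed for general $\kappa$ in \cite{HHIKTT}. To describe it, put $N:=\kappa+1$, and call $0,1,\dots,\kappa$ \emph{letters}. These are read modulo $N$, with $0$ standing for empty space. Masses take values in $\Lambda$, where $\Lambda=\Z_+$ in the \emph{discrete model} and $\Lambda=[0,\infty)$ in the \emph{continuous model}. A \emph{box} of capacity $J\in(\Lambda\setminus\{0\})\cup\{\infty\}$ is an element of
\[B_J:=\{a\in\Lambda^N:\:a(0)+\dots+a(\kappa)=J\},\qquad B_\infty:=\{\infty\}\times\Lambda^\kappa.\]
We write $|a|$ for its capacity and $\|a\|:=a(1)+\dots+a(\kappa)$ for its load. A carrier $b\in B_K$ that passes a box $a\in B_J$ acts by the combinatorial $R$-matrix $F(a,b)=(a',b')\in B_J\times B_K$, where
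\begin{equation}\label{Fdef}
\begin{gathered}
a'(j):=a(j)+Q_j-Q_{j-1},\qquad b'(j):=b(j)-Q_j+Q_{j-1},\\
Q_j=Q_j(a,b):=\min_{1\le k\le N}\Big\{\sum_{m=1}^{k-1}a(j+m)+\sum_{m=k+1}^{N}b(j+m)\Big\}.
\end{gathered}
\end{equation}
For $\kappa=1$, this says that the carrier deposits $\min\{b(1),J-a(1)\}$ balls and collects $\min\{a(1),K-b(1)\}$. Equal capacities give the trivial map $F(a,b)=(b,a)$, and so we assume throughout that $J\ne K$.

A \emph{solution} of BBS$_\kappa(J,K)$ is an array of boxes $\eta^t_n\in B_J$ and carriers $W^t_n\in B_K$ such that
\begin{equation}\label{sol}
(\eta^{t+1}_n,W^t_{n+1})=F(\eta^t_n,W^t_n),\qquad\forall n,t\in\Z.
\end{equation}
Its \emph{rows} are the configurations $\eta^t=(\eta^t_n)_{n\in\Z}$. Its \emph{columns} are the currents $(\overline{W^t_n})_{t\in\Z}$, where $\bar a(i):=a(-i)$ reverses the order of the colours. Exchanging rows and columns turns a solution of BBS$_\kappa(J,K)$ into one of BBS$_\kappa(K,J)$. However, a row may belong to many solutions, as may a column, so this local symmetry does not by itself give a correspondence between configurations and currents.

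In the discrete model with $\kappa=1$, Croydon and Sasada \cite[Theorem 1.1]{CS} obtained such a correspondence, generalising a result of \cite{CKST} for $(J,K)=(1,\infty)$. They single out `canonical' carriers, and consider the set $\cC^{rev}_{J,K}$ of configurations admitting one in both directions, as well as the set $\cC^{inv}_{J,K}$ on which this persists for all time. Their theorem states that the current map is a bijection from $\tilde\cC^{inv}_{J,K}$ to $\tilde\cC^{inv}_{K,J}$. Here $\tilde\cC^{inv}_{J,K}=\cC^{inv}_{J,K}$ for $K<\infty$, and $\tilde\cC^{inv}_{J,\infty}$ is defined as the image of $\cC^{inv}_{\infty,J}$. They do not characterise these sets for general $J<K$, and they ask how far their results extend to real capacities. Since then, for one colour and real masses, the initial value problem has been solved under a density condition \cite{CST}, and the invariance and ergodicity of product measures have been studied \cite{CS2}. For several colours, Kondo \cite{Kondo} constructed the bi-infinite dynamics when $(J,K)=(1,\infty)$. We know of no extension of the bijection itself in either direction, and the aim of this article is to provide one in both.

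Our replacement for the canonical condition is as follows. For letters $i,j$, let $[i,j]$ be the arc $\{i,i+1,\dots,j\}$ of $\Z/N\Z$, which contains between $1$ and $N$ letters. A \emph{word} is a finite sequence of boxes $w=w_1\cdots w_n$ of arbitrary capacities. A \emph{path} through $w$ is a sequence of letters $(i_0,\dots,i_n)$; in the $k$th box, it \emph{covers} the arc $[i_{k-1},i_k]$ and takes $\#[i_{k-1},i_k]-1$ \emph{steps}. Two paths are \emph{disjoint} if they cover disjoint arcs in every box. For $r\in\{1,2\}$ and $\ell\ge0$, let $E^{(r)}_\ell(w)$ be the minimum, over families of $r$ disjoint paths, of the \emph{cost}
\[(\text{total mass of $w$ left uncovered})+\frac{\ell}{N}\,(\text{total number of steps}).\]
We define the \emph{vacancy function} by
\begin{equation}\label{pdef}
p_\ell(w):=\sum_{k=1}^n\min\{\ell,|w_k|\}-2E^{(1)}_\ell(w)+E^{(2)}_\ell(w).
\end{equation}
We also write $\eta_{[m,n)}:=\eta_m\cdots\eta_{n-1}$, and
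\[I:=\{\ell\in\Lambda:\:\min\{J,K\}\le\ell\le\max\{J,K\}\}.\]

\begin{dfn}
A real sequence $(z_n)_{n\geq1}$ \emph{grows} if $z_n\to\infty$ in the discrete model, and if $\liminf z_n/n>0$ in the continuous model. A configuration $\eta\in B_J^\Z$ is \emph{regular} if $p_\ell(\eta_{[0,n)})$ and $p_\ell(\eta_{[-n,0)})$ grow for every $\ell\in I$. The set of regular configurations is denoted by $\cR_{J,K}$.
\end{dfn}

Since $I$ is symmetric in $J$ and $K$, the same condition defines $\cR_{K,J}$. Writing $\theta$ for the left shift, we have the following main result.

\begin{thm}\label{main}
Fix $\kappa\ge1$ and $J\ne K$, in either the discrete or the continuous model.\\
(a) Each $\eta\in\cR_{J,K}$ is the row $\eta^0$ of at most one solution, and of exactly one if $K<\infty$. All rows of this solution are regular. When it exists, we set $T_{J,K}\eta:=\eta^1$ and $\cD_{J,K}\eta:=(\overline{W^t_0})_{t\in\Z}$.\\
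(b) If $K<\infty$, then all columns of this solution belong to $\cR_{K,J}$. If $K=\infty$, the same is true if and only if $p_\ell((\cD_{J,K}\eta)_{[0,t)})$ and $p_{\ell'}((\cD_{J,K}\eta)_{[-t,0)})$ grow for some $\ell,\ell'\in I$.\\
(c) Let $\tilde\cR_{J,K}$ consist of those $\eta\in\cR_{J,K}$ that have a solution with regular columns, so that $\tilde\cR_{J,K}=\cR_{J,K}$ for $K<\infty$. Then $\cD_{J,K}$ is a bijection from $\tilde\cR_{J,K}$ to $\tilde\cR_{K,J}$ with inverse $\cD_{K,J}$, and
\[\cD_{J,K}\circ T_{J,K}=\theta\circ\cD_{J,K},\qquad\cD_{J,K}\circ\theta=T_{K,J}\circ\cD_{J,K}.\]
\end{thm}

\begin{rem}
Our $W_n^t$ is the state of the carrier on arrival at site $n$, whereas \cite{CS} records its state on departure. This accounts for the shifts in the formula for the inverse given there.
\end{rem}

The next corollary shows that Theorem \ref{main} contains \cite[Theorem 1.1]{CS}, and sharpens it even in its original setting.

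\begin{crl}\label{one}
In the discrete model with $\kappa=1$, it holds that $\tilde\cR_{J,K}=\tilde\cC^{inv}_{J,K}$. Moreover:\\
(a) if $K<\infty$, then $\cR_{J,K}=\cC^{inv}_{J,K}=\cC^{rev}_{J,K}$;\\
(b) a configuration in $\cC^{inv}_{J,\infty}$ belongs to $\tilde\cC^{inv}_{J,\infty}$ if and only if
\[\liminf_{t\to\pm\infty}\|W_0^{2t+i}\|<\infty\qquad\text{for both signs and both }i\in\{0,1\}.\]
\end{crl}

The set $\cC^{rev}_{J,K}$ is described explicitly in \cite{CS}, and shown there to equal $\cC^{inv}_{J,K}$ when $J>K$. Part (b) says that the behaviour in \cite[Example 2.22]{CS}, where the current diverges along times of one parity, is the only obstruction to duality.

For one colour, the canonical condition turns out to be the divergence of $p_K$ alone. For any number of colours and any masses, this divergence still guarantees a unique solution when $K<\infty$. One might therefore hope for duality without conditions at intermediate capacities, and without a rate in the continuous model. Both hopes are false.

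\begin{thm}\label{sharp}
(a) In either model, let $\kappa\ge2$, and let $s\in\Lambda$ satisfy $J<s<K\le\infty$. There exist two solutions with different rows at time $0$ and the same column at site $0$, such that along each of their rows $p_\ell$ grows linearly in both directions for every $\ell\in I\setminus\{s\}$.\\
(b) In the continuous model with $\kappa=1$ and $(J,K)=(1,3)$, there exist $c>0$ and a configuration $\eta$ with a unique solution such that
\[p_\ell(\eta_{[0,n)}),\ p_\ell(\eta_{[-n,0)})\ge\frac{cn}{\log^2n}\qquad\text{for all $\ell\in I$ and large $n$},\]
but for which $p_J(W^0_0\cdots W_0^{t-1})$ is bounded in $t$.
\end{thm}

\begin{rem}
We do not claim that $\tilde\cR_{J,K}$ is the largest set on which the current map is injective. Also, when $K=\infty$, our criterion for membership of this set involves the current rather than the configuration alone.
\end{rem}

For invariant measures the latter criterion holds automatically, and we obtain the following extension of \cite[Theorem 1.2]{CS}.

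\begin{crl}\label{prob}
Let $P$ be a probability measure concentrated on regular configurations that have a solution. Then $P$ is invariant under $T_{J,K}$ if and only if $P\circ\cD_{J,K}^{-1}$ is invariant under $\theta$. In this case $P(\tilde\cR_{J,K})=1$, and $\cD_{J,K}$ is an isomorphism of the two measure-preserving systems. In particular, one is ergodic if and only if the other is.
\end{crl}

The argument in \cite{CS} rests on an explicit description of the degenerate dynamics caused by non-canonical carriers, which is special to one colour. We use rigged configurations \cite{KSS,Sak} instead. Up to a bounded error, $p_\ell$ is a vacancy number, and its second difference in $\ell$ is at most twice the number of solitons of size $\ell$. Solitons and vacancies of a given size keep their order under the $R$-matrix, a principle familiar for one colour from the slot decomposition of \cite{FNRW}. Hence, if only finitely many vacancies of size $\ell$ cross the origin, then only finitely many solitons of that size do. This yields a maximum principle in the variable $\ell$, which carries the divergence of the vacancy functions of the current from $\ell=K$ to $\ell=J$.

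Two of our auxiliary results have precedents. Lemma \ref{energy} is an approximate formula of the type that Lam, Pylyavskyy and Sakamoto \cite{LPS} proved for the first partition of a rigged configuration and conjectured for the others; see also the penalised Greene invariants of \cite{LLPS}. The role of positive vacancy numbers in Lemma \ref{sync} is suggested by the work of Kuniba and Takagi \cite{KT} on periodic systems. We prove both lemmas directly.

The article is arranged as follows. Section \ref{vacsec} develops the properties of the vacancy functions. Theorem \ref{main}(a) is proved in Section \ref{carsec}, and the rest of that theorem, along with Corollary \ref{one}, in Section \ref{dualsec}. Section \ref{exsec} contains the examples of Theorem \ref{sharp}, and Section \ref{probsec} treats probability measures.

\section{Properties of vacancy functions}\label{vacsec}

In what follows, $O(\ell)$ denotes a quantity whose modulus is at most an absolute constant times $\ell$; in particular, the constant depends on neither the words involved nor the capacities of their boxes. We write $a[i,j]:=\sum_{k\in[i,j]}a(k)$ and $a[0,i):=a[0,i]-a(i)$, so that
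\begin{equation}\label{Qarc}
Q_j(a,b)=\min_i\big\{|a|-a[i,j]+b[i,j]-b(i)\big\}
\end{equation}
for finite capacities. We start with some elementary facts, in which $(a',b')=F(a,b)$.

\begin{description}
\item[Inversion] The $R$-matrix satisfies $F(b',a')=(b,a)$. We write $w\simeq w'$ if $w'$ is obtained from $w$ by repeatedly replacing consecutive boxes $ba$, not both infinite, by $a'b'$. This is an equivalence relation.
\item[Symmetries] Since $Q_j(\bar b,\bar a)=Q_{-j-1}(a,b)$, we have $F(\bar b,\bar a)=(\overline{b'},\overline{a'})$. Thus the \emph{transpose} of a solution, given by $\hat\eta^n_t:=\overline{W^t_n}$ and $\hat W^n_t:=\overline{\eta^t_n}$, solves BBS$_\kappa(K,J)$. By inversion, its \emph{rotation}, given by $\check\eta^t_n:=\overline{\eta^{-t}_{-n-1}}$ and $\check W^t_n:=\overline{W^{-t-1}_{-n}}$, solves BBS$_\kappa(J,K)$.
\item[Reflection] Reversing the order of the boxes, whilst applying $i\mapsto-i$ or $i\mapsto\kappa-i$ to the letters, maps paths to paths. It therefore preserves $E^{(r)}_\ell$ and $p_\ell$.
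\item[Concavity] For a word of $n$ boxes, $\ell\mapsto E^{(r)}_\ell$ is a minimum of affine functions with slopes in $[0,n]$, and it vanishes at $\ell=0$.
\item[Reduction to integers] The maps $F$, $E^{(r)}_\ell$ and $p_\ell$ are continuous and homogeneous of degree one in the masses and $\ell$. Furthermore, any finite computation with them is unaffected if infinite capacities are replaced by a sufficiently large finite one, with the balls kept fixed. Hence a homogeneous weak inequality that holds for all finite integer data, possibly under hypotheses that are strict inequalities, holds in general.
\end{description}

\subsection{Energies}

We identify a box of finite capacity and integer masses with the weakly increasing sequence containing $a(i)$ copies of each letter $i$, and a semistandard tableau with the sequence of its rows, read from bottom to top. Let $\equiv$ denote Knuth equivalence, and $L_r$ the largest total length of $r$ disjoint weakly increasing subsequences. By Greene's theorem \cite{Greene}, $L_r$ is invariant under $\equiv$.

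If $U$ is a tableau with $r$ rows of length $\ell$ and $a$ is a box, then there is a unique pair $U',a'$ of the same respective shapes with $Ua\equiv a'U'$. This is the combinatorial $R$-matrix, and its energy is
\[H(U,a):=\ell+|a|-L_1(Ua),\]
the length of row $r+1$ of the insertion tableau of $Ua$ \cite{Shi}. For $r=1$, the map is $F$, and $H=Q_\kappa$ (see \cite{HHIKTT,IKT}). Given a word $w$, define $U_0:=U$ and $U_{k-1}w_k\equiv w_k'U_k$, and put $H(U,w):=\sum_kH(U_{k-1},w_k)$.

\begin{lmm}\label{energy}
Let $r\in\{1,2\}$. For every tableau $U$ with $r$ rows of length $\ell$, and every word $w$ of finite integer boxes, $|H(U,w)-E^{(r)}_\ell(w)|\le2r\ell$.
\end{lmm}

\begin{proof}
First let $r=1$. For $b\in B_\ell$, set $f_b(i):=\ell(i+1)/N-b[0,i]$ for $0\le i\le\kappa$. Then $|f_b|\le\ell$, $f_b(\kappa)=0$, and $f_b(i)-f_b(i-1)=\ell/N-b(i)$ all the way around the cycle. Let $c_a(i,j)$ be the cost of the path $(i,j)$ through the single box $a$. By \eqref{Qarc} and \eqref{Fdef},
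\begin{equation}\label{minplus}
\min_i\{f_b(i)+c_a(i,j)\}=f_b(j)+Q_j=f_{b'}(j)+Q_\kappa.
\end{equation}
Iterating along $w$ proves the claim.

Now let $r=2$. For a sequence of letters $x$ and $j_1<\dots<j_d$, let $G_{j_1\dots j_d}(x)$ be the largest total length of $d$ disjoint weakly increasing subsequences, of which the $s$th uses only letters at most $j_s$. For large $R$, this equals $L_d(x\,j_d^R\cdots j_1^R)-dR$, and so it is invariant under $\equiv$. For a box $a$, we have
\begin{equation}\label{rec}
G_{j_1\dots j_d}(xa)=\max\Big\{G_{i_1\dots i_d}(x)+\sum_sa[i_s,j_s]:\:0\le i_1\le j_1<i_2\le j_2<\dots<i_d\le j_d\Big\}.
\end{equation}
Here `$\ge$' is clear. For `$\le$', let $e_s\le j_s$ be the last letter that the $s$th subsequence takes from $x$, or $0$ if there is none. The letters taken from $a$ lie in $\bigcup_s[e_s,j_s]$. Sorting the $e_s$ into increasing order preserves this union and the inequalities $e_s\le j_s$. Having done so, we take $i_s:=\max\{e_s,j_{s-1}+1\}$, with $j_0:=-1$.

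For any two boxes $v,u$ and $h<i<j$, it follows from \eqref{rec} that $G_{hij}(vu)=G_{ij}(vu)$. Likewise, for all $i<j$,
\begin{equation}\label{tworow}
G_{ij}(vu)=u[0,i]+\max_{i<k\le j}\{v[0,k]+u[k,j]\}.
\end{equation}
Consequently,
\begin{align*}
G_{ij}(Ua)&=\max_{i_0\le i<j_0\le j}\{G_{i_0j_0}(U)+a[i_0,i]+a[j_0,j]\},\\
G_{ij\kappa}(Ua)&=\max_{i<i_0\le j<j_0}\{G_{i_0j_0}(U)+a[j_0,i]+a[i_0,j]\},
\end{align*}
where we set $G_{ij\kappa}:=-\infty$ if $j=\kappa$. Between them, these maxima run over all pairs of disjoint arcs ending at $i$ and $j$. The number of steps is $i+j-i_0-j_0$ in the first line, and $N$ more than this in the second. We claim that, if $Ua\equiv a'U'$, then
\begin{equation}\label{claim}
\max\{G_{ij}(a'U'),\,G_{ij\kappa}(a'U')-\ell\}=G_{ij}(U')+g,\qquad g:=L_1(a'U')-\ell=|a|-H(U,a).
\end{equation}
Given this, put $f_U(i,j):=\ell(i+j)/N-G_{ij}(U)$. The minimum of $f_U(i_0,j_0)$ plus the cost of the pair of arcs is then $f_{U'}(i,j)+H(U,a)$. As $|f_U|\le2\ell$, the lemma follows by iteration.

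It remains to check \eqref{claim}. Write $U'=vu$, with $u$ the top row. Column strictness reads $v[0,k]\le u[0,k)$. It implies that $v[m,k]+u[k,\kappa]\le v[m,\kappa]$ for $m\le k$, with equality when $k=\kappa$. Hence
\begin{equation}\label{gform}
g=\max_m\{a'[0,m]-v[0,m)\},
\end{equation}
and $k=\kappa$ is optimal in \eqref{tworow} when $j=\kappa$. By \eqref{rec},
\begin{align*}
G_{ij}(a'vu)&=\max_{h\le i<k\le j}\{G_{hk}(a'v)+u[h,i]+u[k,j]\},\\
G_{ij\kappa}(a'vu)&=\max_{i<k\le j<k'}\{G_{kk'}(a'v)+u[0,i]+u[k,j]+u[k',\kappa]\}.
\end{align*}
Applying \eqref{tworow} to $a'v$ gives $G_{hk}(a'v)\le u[0,h)+g+v[0,k]$, and also $G_{kk'}(a'v)+u[k',\kappa]\le v[0,k]+L_1(a'vu)$. This proves `$\le$' in \eqref{claim}.

Conversely, take $m$ optimal in \eqref{gform} and $k$ optimal in \eqref{tworow}, with $k=\kappa$ if $j=\kappa$. If $m\le k$, then
\[G_{ij}(a'vu)\ge u[0,i]+a'[0,m]+v[m,k]+u[k,j]=G_{ij}(U')+g.\]
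If $m>k$, then $j<\kappa$, and the subsequence of length $a'[0,m]+v[m,\kappa]=g+\ell$ is disjoint from the two appearing in \eqref{tworow}. Thus $G_{ij\kappa}(a'vu)\ge G_{ij}(U')+g+\ell$.
\end{proof}

\subsection{Rigged configurations}

On relabelling each letter $i$ as $N-i$, a word of finite integer boxes becomes an element $w_1\otimes\dots\otimes w_n$ of a tensor product of one-row crystals, in the conventions of \cite{Sak,LPS}. Let $\Phi(w)$ be the rigged configuration of the highest weight element of its classical component. It comprises partitions $\nu^{(1)},\dots,\nu^{(\kappa)}$, each part of which has an integer label, called its rigging; we take $\nu^{(2)}$ to be empty if $\kappa=1$. A \emph{string} of $w$ will mean a part $k$ of $\nu^{(1)}$ together with its rigging $\rho$. For $\ell\in\Z_+$, put
\[\mathsf E^{(r)}_\ell(w):=\sum_i\min\{\ell,\nu^{(r)}_i\},\qquad\mathsf P_\ell(w):=\sum_k\min\{\ell,|w_k|\}-2\mathsf E^{(1)}_\ell(w)+\mathsf E^{(2)}_\ell(w).\]
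We will use the following known properties.
\begin{itemize}
\item[(R1)] The vacancy numbers $\mathsf P_\ell(w)$ are non-negative, and $\Phi(w)=\Phi(w')$ if $w\simeq w'$ \cite{KSS}.
\item[(R2)] If $w$ and the $r\times\ell$ tableau $U$ are of highest weight, then $\mathsf E^{(r)}_\ell(w)=H(U,w)$ \cite[Proposition 4.1]{Sak}.
\item[(R3)] One obtains $\Phi(vw)$ from $\Phi(v)$ in finitely many stages, each of which produces $\Phi(v')$ for a word $v'$ beginning with $v$. A string that is created or altered at such a stage takes the form $(k,\mathsf P_k(v'))$, and the other strings are unchanged.
\item[(R4)] Let $w^*$ be given by reversing the order of the boxes and applying $i\mapsto\kappa-i$. Then $\Phi(w^*)$ has the same partitions as $\Phi(w)$, with each string $(k,\rho)$ replaced by $(k,\mathsf P_k(w)-\rho)$. This is the evacuation theorem of \cite[Section 5]{KSS}.
\end{itemize}
Property (R3) is read off from the defining algorithm, see \cite[Section 3.3]{LPS}. It applies to our normalisation of $\Phi$ because the highest weight element in the component of $vw$ begins with that in the component of $v$.

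We next observe that, for every word of finite integer boxes,
\begin{equation}\label{compare}
E^{(r)}_\ell(w)=\mathsf E^{(r)}_\ell(w)+O(\ell),\qquad p_\ell(w)=\mathsf P_\ell(w)+O(\ell).
\end{equation}
Indeed, the $R$-matrix is a crystal isomorphism and its energy is constant on classical components, and so $H(U,w)$ is constant on the component of $U\otimes w$. The lowest weight element of that component has the form $\tilde U\otimes w_-$, where $w_-$ is the lowest weight element in the component of $w$. By Lemma \ref{energy}, $E^{(r)}_\ell(w)=E^{(r)}_\ell(w_-)+O(\ell)$. We may therefore assume that $w$ is of highest weight, and then (R2) and Lemma \ref{energy} apply.

\begin{prp}\label{basic}
For all words $v,w,w'$, in either model, and all $\ell\ge0$:\\
(a) $E^{(r)}_\ell(vw)=E^{(r)}_\ell(v)+E^{(r)}_\ell(w)+O(\ell)$, and the same holds for $p_\ell$;\\
(b) $p_\ell(w)\ge-O(\ell)$, and $p_\ell(w)=O(\ell)$ if $w$ is a single box;\\
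(c) if $w\simeq w'$, then $p_\ell(w)=p_\ell(w')+O(\ell)$.
\end{prp}

\begin{proof}
We reduce to integers. Part (a) follows from Lemma \ref{energy}, because $H(U,vw)=H(U,v)+H(\tilde U,w)$ for some $\tilde U$. For a single box, $0\le E^{(r)}_\ell\le\ell$. The other claims follow from (R1) and \eqref{compare}.
\end{proof}

For $0<\delta\le\ell$, the following quantity is a weighted count of the solitons whose size is within $\delta$ of $\ell$:
\[\Delta_{\ell,\delta}(w):=2E^{(1)}_\ell(w)-E^{(1)}_{\ell-\delta}(w)-E^{(1)}_{\ell+\delta}(w).\]
By concavity, $0\le\Delta_{\ell,\delta}(w)\le\delta n$ for a word of $n$ boxes. The next lemma is the key to the duality. It says that, of two prefixes of equivalent words, the one with fewer vacancies cannot contain many more solitons.

\begin{lmm}\label{exchange}
There is an absolute constant $C_0$ with the following property. If $xy\simeq x'y'$ and
\[p_k(x')>p_k(x)+C_0\ell,\qquad\forall k\in[\ell-\delta,\ell+\delta],\]
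then $\Delta_{\ell,\delta}(x)\le\Delta_{\ell,\delta}(x')+C_0\ell$. In the discrete model with $\ell$ an integer and $\delta=1$, the hypothesis is only needed for $k=\ell$.
\end{lmm}

\begin{proof}
We reduce to integers, and use the hypothesis only for integers $k$ with $|k-\ell|<\delta$. By \eqref{compare},
\begin{equation}\label{tent}
\Delta_{\ell,\delta}(w)=\sum_{\text{strings }(k,\rho)\text{ of }w}(\delta-|k-\ell|)_+ +O(\ell).
\end{equation}
By \eqref{compare} and Proposition \ref{basic}, there is an absolute constant $C_1$ such that $\mathsf P_k(v')\ge p_k(v)-C_1\ell$ whenever $v'$ begins with $v$ and $k\le2\ell$.

Put $z:=xy$, and consider its strings $(k,\rho)$ with $|k-\ell|<\delta$. Since $\Phi(z)=\Phi(x'y')$, property (R3) shows that those with
\[\rho<p_k(x')-C_1\ell\]
form a sub-multiset of the strings of $x'$. Similarly, by (R4), and (R3) applied to $z^*=y^*x^*$, the lengths of those with
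\[\mathsf P_k(z)-\rho<p_k(y)-C_1\ell\]
form a sub-multiset of the lengths of the strings of $y$. A string of neither kind would give $\mathsf P_k(z)\ge p_k(x')+p_k(y)-2C_1\ell$. As $\mathsf P_k(z)=p_k(x)+p_k(y)+O(\ell)$, the hypothesis rules this out if $C_0$ is large enough. Hence \eqref{tent} yields
\[\Delta_{\ell,\delta}(z)\le\Delta_{\ell,\delta}(x')+\Delta_{\ell,\delta}(y)+O(\ell).\]
On the other hand, $\Delta_{\ell,\delta}(z)=\Delta_{\ell,\delta}(x)+\Delta_{\ell,\delta}(y)+O(\ell)$ by Proposition \ref{basic}(a), and the result follows.
\end{proof}

\section{Carriers of regular configurations}\label{carsec}

In this section we prove Theorem \ref{main}(a), treating finite and infinite carriers in turn.

\subsection{Case 1: $K<\infty$}

A carrier of finite capacity forgets its initial state once it has passed enough vacancies.

\begin{lmm}\label{sync}
If $K<\infty$ and $p_K(w)>7K$, then the state of a carrier of capacity $K$ after it has passed through $w$ does not depend on its initial state.
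\end{lmm}

\begin{proof}
We may assume that all the boxes are finite. We use the notation of \eqref{minplus} with $\ell=K$, noting that this identity is valid for real masses. For $\varepsilon\in(0,1)$, let $M_a$ be the $N\times N$ matrix with entries $\varepsilon^{c_a(i,j)}$.

Consider the minor of $M_a$ on rows $i\ne i'$ and columns $j\ne j'$. The functions $\mathbf 1_{[i,j]}+\mathbf 1_{[i',j']}$ and $\mathbf 1_{[i,j']}+\mathbf 1_{[i',j]}$ have the same increments around the cycle, and each takes the value $1$ or $2$ at $j$. Their difference is thus a constant in $\{0,\pm1\}$. If it is zero, then the minor vanishes. Otherwise, the smaller function is bounded by $1$, and so comes from a pair of disjoint arcs. If $c$ is the cost of this pair, then the minor equals $\pm(\varepsilon^{c+|a|}-\varepsilon^{c+K})$, which has modulus at most $\varepsilon^{c+\min\{K,|a|\}}$.

Suppose that initial states $b,\tilde b$ lead to distinct final states $b_n,\tilde b_n$. Let $\Psi$ be the matrix with rows $(\varepsilon^{f_b(i)})_i$ and $(\varepsilon^{f_{\tilde b}(i)})_i$, and put $\Psi_n:=\Psi M_{w_1}\cdots M_{w_n}$. By the Cauchy--Binet formula, every $2\times2$ minor of $\Psi_n$ is bounded by a constant, independent of $\varepsilon$, times $\varepsilon^\gamma$, where
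\[\gamma:=-2K+E^{(2)}_K(w)+\sum_k\min\{K,|w_k|\}.\]
By \eqref{minplus}, as $\varepsilon\to0$ the entries in column $j$ of $\Psi_n$ are of exact order $\varepsilon^{f_{b_n}(j)+h}$ and $\varepsilon^{f_{\tilde b_n}(j)+\tilde h}$, where $h,\tilde h\le E^{(1)}_K(w)+2K$ do not depend on $j$. Choose $j$ with $f_{b_n}(j)\ne f_{\tilde b_n}(j)$. Both functions vanish at $\kappa$, and so the two terms of the minor on columns $j,\kappa$ have different orders. This minor is therefore of exact order $\varepsilon^{\gamma'}$ for some $\gamma'\le2E^{(1)}_K(w)+5K$. We must have $\gamma\le\gamma'$, which gives $p_K(w)\le7K$.
\end{proof}

\subsection{Case 2: $K=\infty$}

Here a single row does not determine its carrier, but the existence of the next time step does.

\begin{lmm}\label{minimal}
Consider a solution of BBS$_\kappa(J,\infty)$ with $\eta^0$ regular, and fix $n\in\Z$. For all sufficiently negative $m$, a carrier that starts empty at site $m$ of $\eta^0$ arrives at site $n$ in the state $W^0_n$.
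\end{lmm}

\begin{proof}
Suppose that a carrier satisfies $b(0)\ge J$. In \eqref{Qarc}, the terms with $i>j$ are then at least $J$, and can be discarded. The carrier thus acts exactly as an infinite one does. Moreover, $q_j:=J-Q_j$ satisfies $q_0=a(0)$ and, for $j\ge1$,
\[q_j=a(j)+(q_{j-1}-b(j))_+,\qquad b'(j)=a(j)+(b(j)-q_{j-1})_+.\]
It follows that $(b'(j))_{j\ge1}$ is coordinatewise non-decreasing in $(b(j))_{j\ge1}$.

Put $c:=W_n^0$, and let $c^{(m)}$ be the state at $n$ of the carrier started empty at $m<n$. By monotonicity, the ball coordinates of $c^{(m)}$ increase as $m$ decreases, and are bounded by those of $c$. So it is enough to find one $m$ with $\|c^{(m)}\|=\|c\|$. We claim that
\begin{equation}\label{bounded}
\|c^{(m)}\|<\|c\|\quad\Longrightarrow\quad\|W^0_m\|\le R:=2\|c\|+\|W^1_n\|.
\end{equation}
Given this, if there were no such $m$, then all of the carriers in question would have load at most $R$ at all sites up to $n$. They could then be regarded as having capacity $R+J\in I$, and regularity would contradict Lemma \ref{sync}.

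To prove \eqref{bounded}, we reduce to integer masses and a large finite carrier capacity. Write $b:=W^0_m$, $w:=\eta^0_{[m,n)}$ and $w':=\eta^1_{[m,n)}$, so that $bw\equiv w'c$, and let $z(\cdot)$ count zeros. For a single box, \eqref{Qarc} gives $\max_{i\le j}\{b[0,i]+a[i,j]\}=b'[0,j]+J-Q_\kappa$. By \eqref{rec} and induction, $G_j(bw)-c[0,j]$ is thus independent of $j$. Comparing $j=0$ with $j=\kappa$, we obtain
\begin{equation}\label{L1}
L_1(bw)=b(0)+z(w)+\|c\|.
\end{equation}
For an empty initial carrier, this reads $\|c^{(m)}\|=L_1(w)-z(w)$. At the next time step, it gives $L_1(w')\le z(w')+\|W^1_n\|$.

Now suppose that $\|c^{(m)}\|<\|c\|$. Then $L_1(bw)>b(0)+L_1(w)$, so a longest weakly increasing subsequence of $bw$ contains a ball of $b$, and hence no zero of $w$. Therefore
\[L_2(bw)\ge L_1(bw)+z(w).\]
On the other hand, given two disjoint weakly increasing subsequences of $w'c$ that both use zeros of $c$, we may assign all of these zeros to one of them. Hence
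\[L_2(w'c)\le L_1(w'c)+L_1(w')+\|c\|.\]
By Knuth invariance, $z(w)\le L_1(w')+\|c\|\le z(w')+\|W^1_n\|+\|c\|$. Conservation of mass gives $z(w')=z(w)+\|c\|-\|b\|$, and \eqref{bounded} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If \eqref{sol} holds at time $t$, then $W^t_m\,\eta^t_{[m,n)}\simeq\eta^{t+1}_{[m,n)}\,W^t_n$. Proposition \ref{basic} thus gives
\begin{equation}\label{cons}
p_\ell(\eta^{t+1}_{[m,n)})=p_\ell(\eta^t_{[m,n)})+O(\ell),
\end{equation}
so $\eta^t$ is regular if and only if $\eta^{t+1}$ is. The same proposition shows that regularity is invariant under $\theta$.

Let $K<\infty$. By Lemma \ref{sync}, a carrier started sufficiently far to the left of $n$ arrives at $n$ in a state that depends on neither its starting point nor its initial state. These states form the unique carrier $W^0$ for $\eta^0$. Iterating, we obtain existence and uniqueness for $t\ge0$. If $K=\infty$, then Lemma \ref{minimal} gives uniqueness for $t\ge0$. Rotation preserves regularity, and so deals with negative times.
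\end{proof}

Note that, for $K<\infty$, existence and uniqueness only required $p_K$ to diverge in both directions.

\section{Duality between configuration and current}\label{dualsec}

We now transfer regularity from rows to columns.

\begin{prp}\label{transfer}
Consider a solution with $\eta^0$ regular, and put $x_t:=W_0^{-1}W_0^{-2}\cdots W_0^{-t}$. If $p_\ell(x_t)$ grows for one $\ell\in I$, then it grows for all $\ell\in I$. If $K<\infty$, then it grows for $\ell=K$.
\end{prp}

\begin{proof}
Put $y_n:=\eta^0_{[0,n)}$. Applying \eqref{sol} throughout a rectangle gives
\[x_t\,\eta^{-t}_{[0,n)}\simeq y_n\,W_n^{-1}\cdots W_n^{-t},\]
and so Lemma \ref{exchange} is available with $x=x_t$ and $x'=y_n$, for any $t$ and $n$. Also, taking second differences in \eqref{pdef} and using the concavity of $E^{(2)}_\ell$, we find that
\begin{equation}\label{second}
p_{\ell-\delta}(x_t)+p_{\ell+\delta}(x_t)+t\delta\mathbf 1_{\{\ell=K\}}\le2p_\ell(x_t)+2\Delta_{\ell,\delta}(x_t).
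\end{equation}

\emph{The discrete model.} By Proposition \ref{basic}(a),(b), the sequence $p_\ell(x_t)$ either grows or is bounded. Suppose it is bounded for some $\ell\in I$, and fix $n$ such that $p_\ell(y_n)>\sup_tp_\ell(x_t)+C_0\ell$. By Lemma \ref{exchange}, $\Delta_{\ell,1}(x_t)\le n+C_0\ell$ for all $t$. The right-hand side of \eqref{second}, with $\delta=1$, is therefore bounded. Since vacancy functions are bounded below, we deduce that $\ell\ne K$, and that $p_{\ell\pm1}(x_t)$ are bounded. Both claims follow.

\emph{The continuous model.} Fix a compact interval $I'\subseteq I$, containing $K$ if $K<\infty$. The constants below may depend on $I'$ and $\eta^0$, but not on $t$ or $\ell\in I'$. The functions $k\mapsto p_k(y_n)/n$ are $2$-Lipschitz. By regularity and compactness, there are thus $c>0$ and $\delta_0\in(0,\min I')$ such that, for all large $n$, we have $p_k(y_n)\ge cn$ for all $k$ within $\delta_0$ of $I'$. Choose $A\geq0$ so that $\phi(k):=p_k(x_t)+A\ge1$ for all such $k$ and all $t$.

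Let $\ell\in I'$ and $0<\delta\le\delta_0$, and suppose that $\phi\le R$ on $[\ell-\delta,\ell+\delta]$. The hypothesis of Lemma \ref{exchange} then holds for some $n\le A_1R$, where $A_1$ is a constant. Hence $\Delta_{\ell,\delta}(x_t)\le A_1R\delta+C_0\ell$, and \eqref{second} gives, for a further constant $A_2$,
\begin{equation}\label{harnack}
\phi(\ell-\delta)+\phi(\ell+\delta)+t\delta\mathbf 1_{\{\ell=K\}}\le2\phi(\ell)+2A_1R\delta+A_2.
\end{equation}
Take $R:=4\phi(\ell)+2A_2$ and $\delta_1:=\min\{\delta_0,1/(4A_1)\}$. For $\delta\le\delta_1$, the right-hand side is at most $R$. So the bound $\phi\le R$ on $[\ell-\delta,\ell+\delta]$ improves itself to $\phi(\ell\pm\delta)\le R-1$. Since $\phi$ is continuous and $\phi(\ell)<R$, the bound must hold with $\delta=\delta_1$. Setting $A_3:=4+2A_2$, we conclude that
\[\sup_{|k-\ell|\le\delta_1}\phi(k)\le A_3\phi(\ell),\qquad\forall\ell\in I',\]
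and, from \eqref{harnack}, that $t\delta_1\le A_3\phi(K)$ if $K<\infty$. Chaining the first inequality shows that $\max_{I'}\phi/\min_{I'}\phi$ is bounded uniformly in $t$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b),(c)]
By reflection, $p_\ell(x_t)=p_\ell((\cD_{J,K}\eta)_{[-t,0)})$. Applying Proposition \ref{transfer} to the solution and to its rotation thus proves (b) for the column at site $0$. By \eqref{cons} for the transposed solution, all columns are regular if one is.

For (c), let $\eta\in\tilde\cR_{J,K}$. The transpose of its solution has $\cD_{J,K}\eta$ as its row at time $0$, and has the regular sequences $\eta^t$ as its columns. By (a), it is the only solution with this row. Hence $\cD_{J,K}\eta\in\tilde\cR_{K,J}$ and $\cD_{K,J}\cD_{J,K}\eta=\eta$. The same holds with $J$ and $K$ exchanged. The two intertwining relations follow from uniqueness, because translates of solutions are solutions.
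\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
For $\kappa=1$ we have $E^{(2)}_\ell=0$. Let $K<\infty$, in which case every configuration $\eta$ has a carrier $W$, by compactness. With $\sigma:=\|a\|+\|b\|$, it holds that $Q_0+Q_1=\min\{\sigma,J,K,J+K-\sigma\}$. Along a word, the sum of the $Q_1$ is $E^{(1)}_K+O(K)$ by \eqref{minplus}, whilst the sum of the $Q_1-Q_0$ telescopes to $O(K)$. Hence, in either model,
\begin{equation}\label{dist}
p_K(\eta_{[m,n)})=\sum_{k=m}^{n-1}\operatorname{dist}\big(\|\eta_k\|+\|W_k\|,\,[\min\{J,K\},\max\{J,K\}]\big)+O(K).
\end{equation}
By \cite[Definition 2.2]{CS}, $W$ is canonical precisely when these distances are non-zero infinitely often as $k\to-\infty$. So $\eta\in\cC^{rev}_{J,K}$ if and only if $p_K$ grows in both directions.

This already implies regularity. Indeed, for a word of $n$ boxes, $p_\ell=nJ-2E^{(1)}_\ell$ is non-increasing on $I$ when $J<K$, and $p_\ell/\ell=n-2E^{(1)}_\ell/\ell$ is non-decreasing on $I$ when $J>K$. Thus $\cC^{rev}_{J,K}=\cR_{J,K}$. This set is preserved by the dynamics in both time directions, which proves (a). Theorem \ref{main}(c) and shift invariance then give $\tilde\cR_{J,\infty}=\cD_{\infty,J}(\cC^{inv}_{\infty,J})=\tilde\cC^{inv}_{J,\infty}$.

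For (b), let $\eta\in\cC^{inv}_{J,\infty}$. The path that stays at $0$ shows that
\begin{equation}\label{lower}
p_\ell(\eta_{[m,n)})\ge\sum_{k=m}^{n-1}(J-2\|\eta_k\|),\qquad\forall\ell\ge J.
\end{equation}
These sums diverge in both directions by \cite[Proposition 2.20(c)]{CS}, and so $\eta$ is regular. It remains to interpret the criterion of Theorem \ref{main}(b). Consider infinite boxes with loads $z_1,\dots,z_t$. In the $k$th box, a path of finite cost either stays at $0$, at cost $z_k$, or changes letter, at cost $\ell/2$. Therefore
\[p_\ell=\max_A\sum_{k\in A}(\ell-2z_k),\]
where $A$ ranges over the subsets of $\{1,\dots,t\}$ whose consecutive elements have opposite parity. If $z_k\to\infty$ along one parity class, this is bounded in $t$ for every $\ell$. Otherwise, it diverges for all large $\ell$.
\end{proof}

\section{Failure of duality under weaker assumptions}\label{exsec}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
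We use the rule of Nakayashiki and Yamada \cite{NY} for computing $F$ when $|a|\le|b|$. Take the letters of $a$ in any order, and pair each with the first unpaired letter of $b$ that is met on moving strictly upwards around the cycle. Then $a'$ consists of the paired letters of $b$, and $Q_\kappa$ is the number of pairs in which the letter of $b$ is strictly the larger. By scaling and continuity, the rule also applies to real masses.

Let $(\chi_i)_{i\in\Z}$ be the sequence of period $7$ with
\[(\chi_1,\dots,\chi_7)=(0,2,0,2,1,0,1),\]
and let $\mathbf e_i$ and $\mathbf o$ be the unit vectors of the letters $\chi_i$ and $0$, respectively. Moving strictly upwards from $\chi_i$, the first element of $\{\chi_{i-2},\chi_{i-1},\chi_{i+1},0\}$ that one meets is $\chi_{i-1}$. Indeed, $\chi_{i-1}$ is the cyclic successor of $\chi_i$ in $\{0,1,2\}$ unless $i$ is $3$ or $7$ modulo $7$, and in these cases the intervening letter, $1$ or $2$ respectively, is not in the set. Consequently, if $b$ contains only the letters $\chi_{i-1},\chi_i,\chi_{i+1},0$, then
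\begin{equation}\label{rule}
a=\alpha\mathbf e_i+\beta\mathbf e_{i+1},\quad b\ge\alpha\mathbf e_{i-1}+\beta\mathbf e_i\qquad\Longrightarrow\qquad a'=\alpha\mathbf e_{i-1}+\beta\mathbf e_i.
\end{equation}

Put $\xi(u):=\mathbf e_i$ for $u\in[is,(i+1)s)$, and define
\[\eta^t_n:=\int_{nJ-ts}^{(n+1)J-ts}\xi(u)\,du,\qquad W^t_n:=(K-s)\mathbf o+\int_{nJ-ts-s}^{nJ-ts}\xi(u)\,du.\]
Since $J<s$, it follows from \eqref{rule} and conservation of mass that this is a solution.

We now perturb it. Let $\epsilon:=\min\{J,s-J\}$ and $d_t:=\epsilon(\mathbf e_{-t}-\mathbf e_{-t-1})$. For every $t$, replace
\[(\eta^t_{-1},\ \eta^t_0,\ W^t_0)\qquad\text{by}\qquad(\eta^t_{-1}+d_t,\ \eta^t_0-d_t,\ W^t_0+d_t-d_{t+1}).\]
With $i:=-t-1$, the inputs of $F$ at sites $-1$ and $0$ become, respectively,
\begin{align*}
a&=(J-\epsilon)\mathbf e_i+\epsilon\mathbf e_{i+1},&b&=J\mathbf e_{i-1}+(s-J)\mathbf e_i+(K-s)\mathbf o;\\
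a&=\epsilon\mathbf e_i+(J-\epsilon)\mathbf e_{i+1},&b&=\epsilon\mathbf e_{i-1}+(s-2\epsilon)\mathbf e_i+\epsilon\mathbf e_{i+1}+(K-s)\mathbf o.
\end{align*}
In both cases \eqref{rule} applies, and gives the perturbed box at time $t+1$. Mass is still conserved at each site, and so we have a second solution. The two solutions have different rows and the same column at site $1$, which we may translate to the origin.

It remains to estimate $p_\ell$. By Proposition \ref{basic}, we need only consider the unperturbed rows. Take a word of consecutive boxes of total capacity $7sM$, and write $O(1)$ for terms bounded as $M\to\infty$. The path that follows the letters of $\xi$ covers everything and winds four times per period, and the path that stays at $0$ misses mass $4s$ per period. Hence, for $\ell\ge J$,
\begin{equation}\label{ex1}
p_\ell\ge(7s-8\min\{\ell,s\})M+E^{(2)}_\ell-O(1).
\end{equation}
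The unperturbed array is also a solution when $K=s$, and $\chi_{i-1}>\chi_i$ for four values of $i$ per period. So \eqref{minplus} gives $E^{(1)}_s=4sM+O(1)$. Since $p_s\ge-O(1)$, it follows that
\[E^{(2)}_s\ge sM-O(1).\]
Next, over a stretch of boxes in which neither of two paths takes a step, the uncovered mass is at least $2/7$ of the total, less $2s$. Each step removes at most one box from such stretches, and creates at most one new stretch. For $\ell_*:=3sN$, a step costs $3s\ge2s+J$, and so
\[E^{(2)}_{\ell_*}\ge2sM-O(1).\]
By concavity and monotonicity, $E^{(2)}_\ell\ge\ell M-O(1)$ for $\ell<s$, and $E^{(2)}_\ell\ge(s+c_\ell)M-O(1)$ for $\ell>s$, where $c_\ell>0$. Substituting into \eqref{ex1}, we see that $p_\ell$ grows linearly for each $\ell\in I\setminus\{s\}$.
\end{proof}

The second example adapts \cite[Example 2.22]{CS}. There, the soliton sizes tend to infinity; with real masses, they can instead increase to a finite limit.

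\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We identify boxes and carriers with their loads. Choose $2\le s_0<s_1<\dots<3$, with $s_{k+1}-s_k$ proportional to $1/((k+2)\log^2(k+2))$. For $t\ge0$, put
\[A^t:=\bigcup_{k\ge0}\big[s_k(t-2k-\tfrac12),\,s_k(t-2k+\tfrac12)\big],\qquad V^t(u):=\sum_{k\ge0}\big(s_k-|u-s_k(t-2k+\tfrac12)|\big)_+.\]
On $(-\infty,0]$, only the tent functions with $2k\ge t$ contribute to $V^t$, and their supports are disjoint. On this half-line, $V^t$ rises with slope $1$ on $A^t$, falls with slope $1$ on $A^{t+1}$, and vanishes elsewhere.

Let $\eta^t_n$ be the length of $A^t\cap[n,n+1]$ for $n<0$, and let $W^t_n:=V^t(n)$ for $n\le0$. Then mass is conserved, and $\eta^t_n+W^t_n\le3$. So \eqref{sol} reduces to $\eta^{t+1}_n=\min\{W^t_n,1-\eta^t_n\}$, which we check in three cases.
\begin{itemize}
\item If $W^t_n\ge1$, then $[n,n+1]$ lies under a single tent, and $\eta^{t+1}_n=1-\eta^t_n$.
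\item If $W^t_n<1$ and $n\in A^{t+1}$, then $\eta^{t+1}_n=W^t_n\le1-\eta^t_n$.
\item Otherwise, since $s_k\ge2$, we have $\eta^{t+1}_n=0$, and either $W^t_n=0$ or $\eta^t_n=1$.
\end{itemize}

Let $\eta$ be $\eta^0$, extended by empty boxes on $n\ge0$. At time $0$, the gap between the $k$th and $(k+1)$st tents has length $(2k+\frac12)(s_{k+1}-s_k)$, which is of order $1/\log^2k$. Up to a bounded error, the sum in \eqref{lower} over $[-n,0)$ is the total length of the gaps in this interval. This gives the stated bound on the left, and on the right $p_\ell=n$.

In particular, $p_K$ diverges in both directions, so $\eta$ has a unique solution. By Lemma \ref{sync} and \eqref{cons}, it agrees with the above array where the latter is defined. Finally, $W^t_0=s_k/2$ for $t\in\{2k-1,2k\}$, so that $\eta^t_0+W^t_0\in[1,3]$ for all $t\ge0$. Applying \eqref{dist} to the transposed solution shows that $p_J(W^0_0\cdots W^{t-1}_0)$ is bounded.
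\end{proof}

\section{Duality for probability measures}\label{probsec}

We first record that vacancy functions of stationary sequences cannot diverge slowly. In particular, the rate required in the continuous model is no restriction for such sequences.

\begin{lmm}\label{stat}
There is an absolute constant $C_*$ with the following property. If $\zeta$ is a stationary ergodic sequence of boxes, $\ell>0$, and $p_\ell(\zeta_{[0,k)})>C_*\ell$ with positive probability for some $k$, then $p_\ell$ almost surely grows linearly along $\zeta$ in both directions.
\end{lmm}

\begin{proof}
By the ergodic theorem, the number of disjoint blocks of length $k$ with $p_\ell>C_*\ell$ that can be found in $\zeta_{[0,n)}$, or in $\zeta_{[-n,0)}$, grows linearly. Cut the word at the ends of these blocks. By Proposition \ref{basic}(a),(b), each cut and each intervening word loses at most $O(\ell)$, and so the claim holds for $C_*$ large enough.
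\end{proof}

\begin{proof}[Proof of Corollary \ref{prob}]
The carriers constructed in Section \ref{carsec} are limits of continuous functions of finitely many boxes, so all the maps involved are measurable. The identity $\cD_{J,K}\circ T_{J,K}=\theta\circ\cD_{J,K}$ holds wherever $\cD_{J,K}$ is defined. Hence invariance of $P$ implies stationarity of $\zeta:=\cD_{J,K}\eta$.

Suppose now that $\zeta$ is stationary. We claim that $P(\tilde\cR_{J,K})=1$, which only requires proof for $K=\infty$. We may pass to an ergodic component of $\zeta$. Fix an integer $k>C_*+2$, and then $\ell\in I$ such that $\|\zeta_0\|+\dots+\|\zeta_{k-1}\|\le\ell$ with positive probability. On this event, the path that stays at $0$ gives $p_\ell(\zeta_{[0,k)})\ge(k-2)\ell$. The claim thus follows from Lemma \ref{stat} and Theorem \ref{main}(b). On $\tilde\cR_{J,K}$, the bijection $\cD_{J,K}$ conjugates $T_{J,K}$ to $\theta$, which yields the remaining assertions.
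\end{proof}

\begin{rem}
As an illustration in the discrete model, let $\mu_J(a)$ be proportional to $\prod_{i=1}^\kappa\alpha_i^{a(i)}$ on $B_J$, and define $\mu_K$ in the same way. Here $\alpha_i>0$, with $\alpha_i<1$ if one of the capacities is infinite. Being a bijection that conserves each colour, $F$ preserves $\mu_J\times\mu_K$. As in the proof of Burke's property in \cite[Section 2.2]{CS2}, independent inputs along the boundaries of increasing quadrants then give consistent laws, and hence a random solution whose rows and columns are i.i.d. The rows are regular by Lemma \ref{stat}, applied to long blocks of empty boxes. By Corollary \ref{prob}, $T_{J,K}$ acting on $\mu_J^{\otimes\Z}$ is therefore isomorphic to the Bernoulli shift with marginal $\mu_K$. For one colour this is contained in \cite{CS}, and invariance for $(J,K)=(1,\infty)$ is due to Kondo \cite{Kondo}.
\end{rem}

\end{document}
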